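# Affine cellularity of affine Hecke algebras and affine $q$-Schur algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which affine Hecke algebras with equal parameters are affine cellular in the sense of Koenig and Xi. For the root datum of a simple group $G$, over an algebraically closed field of characteristic other than $2$ and $3$, this happens exactly when $G$ is $SL_n$, $Sp_{2n}$, $SO_{2n+1}$, $Spin_7$, $G_2$ or $F_4$. For these groups all affine $q$-Schur algebras are affine cellular as well. For the remaining groups, including $E_6$, $E_7$ and $E_8$, no affine cellular structure exists for any choice of involution.

**Contents.** 1. Introduction · 2. Affine $q$-Schur algebras and cells · 3. Asymptotic Schur algebras · 4. Affine cellularity · 5. Obstructions

## 1. Introduction

### 1.1.

A cellular structure in the sense of Graham and Lehrer [GL96] provides standard modules and a classification of simple modules under every specialization. Geck [Ge07] found such a structure on the Hecke algebra of each finite Weyl group, after inverting the bad primes. He first makes Lusztig's asymptotic algebra cellular, and then transports the structure along the filtration by two-sided cells. Cui, Luo and Xu [CLX23] extended this to the $q$-Schur algebras of finite type defined in [LW22]. In finite type, then, cellularity holds for every root system.

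### 1.2.

Koenig and Xi [KX12] introduced affine cellular algebras in order to treat algebras of infinite rank. Their main example is the extended affine Hecke algebra of type $A$, for which they use Xi's description of the asymptotic ring [Xi02]. Affine cellularity was later proved in rank two with generic parameters [GM12], for the lowest two-sided ideal of an extended affine Hecke algebra [Gu14], and for affine $q$-Schur algebras of type $A$ [Cu16]. Cells and asymptotic algebras for affine $q$-Schur algebras of all types were developed in [CLW20].

As far as we know, it has remained open whether affine Hecke algebras of the other types are affine cellular. One difficulty is that the asymptotic ring is known explicitly only for special cells; see [Pa26] for a recent case.

### 1.3.

In this paper we shall answer the question for equal parameters. Let $G$ be a complex simple algebraic group. Let $\mathcal H$ be the Hecke algebra of $W\ltimes X$, where $W$ is the Weyl group and $X$ is the character lattice of a maximal torus.

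**Theorem 1.1.** *Let $k$ be an algebraically closed field of characteristic different from $2$ and $3$. The following are equivalent.*

(a) *$\mathcal H$ is affine cellular over $k[q,q^{-1}]$.*

(b) *Every affine $q$-Schur algebra of $G$ is affine cellular over $k[q,q^{-1}]$.*

(c) *$G$ is isomorphic to $SL_n$, $Sp_{2n}$, $SO_{2n+1}$, $Spin_7$, $G_2$ or $F_4$.*

For simply connected $G$, condition (c) says that the extended Dynkin diagram of $G$ has no subdiagram of type $D_4$. For adjoint $G$, the theorem says that the Hecke algebra of an irreducible affine Coxeter system is affine cellular exactly in types $\tilde A_1$, $\tilde C_n$, $\tilde F_4$ and $\tilde G_2$.

Both directions are proved in a sharper form. The cell structures are defined over a ring of cyclotomic integers in which only $2$, or $2$ and $3$, are inverted; see Theorem 4.2. The negative result holds for every involution and every parameter that is not a root of unity; see Theorem 5.5. In particular it holds over $\mathbb Z[q,q^{-1}]$. We do not treat unequal parameters, and we leave characteristic $2$ open, as well as characteristic $3$ for $G_2$ and $F_4$.

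### 1.4.

The passage from the asymptotic algebra to $\mathcal H$ follows [Ge07, KX12, CLX23]. Bezrukavnikov and Ostrik [BO04] describe each block of the asymptotic ring as a convolution algebra $K_F(Y\times Y)$. The finite set $Y$ is not known in general, and it can carry nontrivial central extensions [BDD23].

We shall show that for the groups $F$ arising in (c), the algebra $K_F(Y\times Y)$ is affine cellular for *every* centrally extended set $Y$. We describe it by matrix-valued class functions, as Lusztig does in the untwisted case [Lu87b, Lu89a]. A single two-sided cell usually breaks into several layers.

### 1.5.

An affine cellular structure requires families of modules that are free over their parameter rings, and this is what fails in the other cases. The normalizer of a subsystem $A_2\subset D_4$ acts on the orthogonal plane through $\{\pm1\}$, which is not a reflection group (cf. [Ho80]). The corresponding central characters therefore form, after normalization, a quadric cone. We shall use its divisor class group to obtain a congruence modulo $4$ for weight multiplicities, and then exhibit a simple module that violates it.

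### 1.6.

Section 2 contains the definitions and the reduction to asymptotic algebras. In Section 3 we compute these algebras. The cell structures are constructed in Section 4, and the obstructions in Section 5.

## 2. Affine $q$-Schur algebras and cells

### 2.1. Basic setting

Let $\Phi\subset X$ be the root system of $G$, with positive system $\Phi^+$. The group $W_e=W\ltimes X$ contains the affine Coxeter group $W\ltimes\mathbb Z\Phi$, whose set of simple reflections is denoted by $S$. We write $\mathcal L(w),\mathcal R(w)\subset S$ for the left and right descent sets of $w\in W_e$.

Put $\mathcal A=\mathbb Z[q,q^{-1}]$. The Hecke algebra $\mathcal H$ of $W_e$ has the standard $\mathcal A$-basis $\{H_w\}$, with $(H_s-q^{-1})(H_s+q)=0$, and the Kazhdan–Lusztig basis $\{C_w\}$. Its anti-involution $\Psi(H_w)=H_{w^{-1}}$ sends $C_w$ to $C_{w^{-1}}$.

### 2.2. Affine $q$-Schur algebras

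Let $(S_\gamma)_{\gamma\in\Lambda}$ be a finite family of subsets of $S$, each generating a finite group. Let $x_\gamma$ be the Kazhdan–Lusztig basis element of the longest element of that group. Then $x_\gamma^2=\pi_\gamma x_\gamma$ with $0\ne\pi_\gamma\in\mathcal A$. The *affine $q$-Schur algebra* is
$$\mathcal S=\operatorname{End}_{\mathcal H}\Big(\bigoplus_{\gamma\in\Lambda}x_\gamma\mathcal H\Big).$$
Evaluation at $x_\nu$ identifies $\operatorname{Hom}(x_\nu\mathcal H,x_\gamma\mathcal H)$ with $x_\gamma\mathcal H\cap\mathcal Hx_\nu$. This space has the basis
$$\{C_w\mid S_\gamma\subset\mathcal L(w),\ S_\nu\subset\mathcal R(w)\}.\tag{2.1}$$
Composition through $x_\nu\mathcal H$ becomes $(a,b)\mapsto\pi_\nu^{-1}ab$. Thus $\Psi$, combined with the exchange of $\gamma$ and $\nu$, is an anti-involution of $\mathcal S$.

If some $S_\gamma$ is empty, then $\mathcal H=e\mathcal Se$ for an idempotent $e$. The algebra $\mathcal H$ itself is the case of the family $(\emptyset)$.

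### 2.3. Cells

We use the following results of Lusztig [Lu87a]. The group $W_e$ has finitely many two-sided cells. They can be ordered so that the $C_w$ in each initial segment span a two-sided ideal. Let $\mathcal H_{\mathbf c}$ be the subquotient belonging to the cell $\mathbf c$.

The asymptotic ring $\mathbf J_{\mathbf c}$ has a basis $\{t_w\}_{w\in\mathbf c}$ and the anti-involution $\Psi(t_w)=t_{w^{-1}}$. Its identity is a finite sum of orthogonal idempotents $t_d$, where $d$ runs over the distinguished involutions in $\mathbf c$. The product $t_dt_w$ is $t_w$ if $d$ lies in the right cell of $w$, and is $0$ otherwise. Finally, we have the following form of property (P15).

$(*)$ *Identify $\mathcal H_{\mathbf c}$ with $\mathbf J_{\mathbf c}\otimes\mathcal A$ by $C_w\mapsto t_w$. Then the left action of $\mathcal H$ commutes with right multiplication by $\mathbf J_{\mathbf c}$.*

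Let $e_\gamma$ be the sum of those $t_d$ with $S_\gamma\subset\mathcal L(d)$. The *asymptotic Schur algebra* of $\mathbf c$ is
$$\mathbf J_{\mathbf c}^\Lambda=\bigoplus_{\gamma,\nu\in\Lambda}e_\gamma\mathbf J_{\mathbf c}e_\nu,$$
with matrix multiplication. Left descent sets are constant on right cells. Hence $e_\gamma\mathbf J_{\mathbf c}e_\nu$ is spanned by the $t_w$ with $w\in\mathbf c$ as in (2.1).

### 2.4. Affine cellular algebras

Let $A$ be an algebra over a Noetherian domain $\mathcal O$, with an $\mathcal O$-linear anti-involution $\Psi$. Following [KX12], $A$ is *affine cellular* if it is a finite direct sum of $\Psi$-stable $\mathcal O$-submodules $A_j$, the sums $I_j=A_1\oplus\dots\oplus A_j$ are two-sided ideals, and each layer satisfies the following conditions.

(C1) $I_j/I_{j-1}\cong V\otimes B\otimes V$, where $V$ is $\mathcal O$-free of finite rank and $B$ is a finitely generated commutative $\mathcal O$-algebra with an involution $\iota$.

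(C2) $\Psi(v\otimes b\otimes v')=v'\otimes\iota(b)\otimes v$.

(C3) The left action of $A$ comes from an $(A,B)$-bimodule structure on $\Delta=V\otimes B$.

This notion is preserved by base change.

**Proposition 2.1.** *If every $\mathbf J^\Lambda_{\mathbf c}\otimes\mathcal O$ is affine cellular with respect to $\Psi$, then $\mathcal S$ is affine cellular over $\mathcal O[q,q^{-1}]$ with respect to $\Psi$.*

*Proof.* Partition the basis (2.1) by two-sided cells. This gives a $\Psi$-stable decomposition of $\mathcal S$ and a chain of ideals with layers $\mathbf J^\Lambda_{\mathbf c}\otimes\mathcal A$.

On such a layer, an element of $x_\gamma\mathcal H\cap\mathcal Hx_\nu$ acts as $\pi_\nu^{-1}$ times its action on $\mathcal H_{\mathbf c}$. By $(*)$, the left action of $\mathcal S$ therefore commutes with right multiplication by $\mathbf J^\Lambda_{\mathbf c}$. This ring has an identity, so the action is left multiplication through a homomorphism $\phi:\mathcal S\to\mathbf J^\Lambda_{\mathbf c}\otimes\mathcal A$. Applying $\Psi$, we see that the right action is right multiplication through $\Psi\phi\Psi$.

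Consequently a cell chain of $\mathbf J^\Lambda_{\mathbf c}\otimes\mathcal O$ gives a chain of $\mathcal S$-subbimodules of the layer. Conditions (C1)–(C3) hold with $B$ replaced by $B[q,q^{-1}]$ and with $\mathcal S$ acting on $\Delta$ through $\phi$. ∎

## 3. Asymptotic Schur algebras

### 3.1. Convolution algebras

Let $F$ be a complex reductive group, possibly disconnected. A *centrally extended $F$-set* is a finite $F$-set $Y$ together with a central extension of its action groupoid by $\mathbb C^\times$. Explicitly, we are given an algebraic family of lines $L_{g,y}$, for $g\in F$ and $y\in Y$, with associative isomorphisms $L_{g,hy}\otimes L_{h,y}\cong L_{gh,y}$.

An equivariant sheaf on $Y\times Y$ is a family of finite-dimensional spaces $E_{y,y'}$ with algebraic action maps
$$L_{g,y}\otimes E_{y,y'}\otimes L_{g,y'}^{-1}\to E_{gy,gy'}.$$
Convolution makes the Grothendieck group $K_F(Y\times Y)$ of these sheaves a ring.

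**Theorem 3.1** ([BO04, Theorem 4]). *For each two-sided cell $\mathbf c$ there is a ring isomorphism $\mathbf J_{\mathbf c}\cong K_F(Y\times Y)$ taking the $t_w$ to the classes of the simple objects. Here $F$ is a maximal reductive subgroup of the centralizer of a unipotent element of $G$, and $Y$ is a centrally extended $F$-set.*

The $t_d$ correspond to the summands of the unit object, hence to the $F$-orbits in $Y$. So $\mathbf J_{\mathbf c}^\Lambda$ has the same form, with $Y$ replaced by a disjoint union of some of its orbits, possibly repeated.

The element $t_{w^{-1}}$ is the only basis element whose product with $t_w$ involves some $t_d$. Therefore $\Psi$ corresponds to the duality $(E_{y,y'})\mapsto(E^*_{y',y})$.

For $s\in F$, put
$$\mathcal V_s=\bigoplus_{y\in Y^s}L_{s,y}^{-1}.$$
These spaces form a vector bundle $\mathcal V$ on $F$, equivariant for conjugation. Multiplication in the groupoid gives invariant perfect pairings $\mathcal V_s\times\mathcal V_{s^{-1}}\to\mathbb C$, with $(v,w)=(w,v)$.

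The traces of $s$ on the spaces $E_{y,y'}$, for $y,y'\in Y^s$, form a matrix $\chi_E(s)\in\operatorname{End}(\mathcal V_s)$. The map $E\mapsto\chi_E$ is multiplicative and gives
$$K_F(Y\times Y)\otimes\mathbb C\cong\operatorname{End}_F(\mathcal V),\qquad \Psi(\chi)(s)=\chi(s^{-1})^{\mathrm{tr}}.\tag{3.1}$$
Indeed, on each orbit in $Y\times Y$, bijectivity says that the irreducible twisted characters of the stabilizer form a basis of its twisted class functions.

### 3.2. The groups $F$

**Lemma 3.2.** *Let $G$ be $Sp_{2n}$, $SO_{2n+1}$, $Spin_7$, $G_2$ or $F_4$. Each group $F$ in Theorem 3.1 is of one of the following kinds.*

(i) *$F^\circ$ is semisimple and simply connected, $|F/F^\circ|\le2$, and $F$ moves at most two fundamental characters of $F^\circ$.*

(ii) *$F$ is the normalizer of a maximal torus in $SL_2$.*

(iii) *$F$ is a direct product of groups $Sp_{2m}$, $SO_{2m+1}$, $O_{2m}$ and $O_1$.*

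(iv) *$F$ is $\mathfrak S_3$ or $\mathfrak S_4$, and $G$ is $G_2$ or $F_4$.*

*Proof.* For $Sp_{2n}$, the group $F$ is a product of symplectic and orthogonal groups, and $O_{2m+1}=SO_{2m+1}\times O_1$.

For $SO_{2n+1}$, it is a product of symplectic groups with a group $S(\prod_iO_{m_i})$ in which some $m_j$ is odd. The latter group is isomorphic to $SO_{m_j}\times\prod_{i\ne j}O_{m_i}$. So both cases give (iii).

For $Spin_7$, take inverse images of the centralizers in $SO_7$. The Jordan types $(1^7)$, $(2^2,1^3)$, $(3,1^4)$, $(3,2^2)$ and $(7)$ give
$$Spin_7,\quad SL_2\times SL_2,\quad Spin_4.2,\quad SL_2\times\mathbb Z/2,\quad \mathbb Z/2.$$
These are of kind (i). The types $(3^2,1)$ and $(5,1^2)$ give an extension of $\mathbb Z/2$ by $\mathbb C^\times$ with the inversion action. Such a group is either $O_2$ or of kind (ii).

For the exceptional groups we use the tables of reductive centralizers [Al05, LS12]. For $G_2$, the group $F$ is $G_2$, $\mathfrak S_3$, trivial, or connected of type $A_1$. For $F_4$, it is trivial, connected of type $A_1$, or one of
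$$F_4,\quad Sp_6,\quad G_2,\quad SL_2\times SO_3,\quad SL_4.2,\quad SL_3.2,\quad (SL_2\times SL_2).2,\quad SL_2\times\mathbb Z/2,\quad \mathbb Z/2,\quad \mathfrak S_4.$$
Each of these is of kind (i), (iii) or (iv). ∎

From now on, let
$$\mathcal O=\mathbb Z[e^{2\pi i/24},1/N],$$
where $N=6$ for $G_2$ and $F_4$, and $N=2$ otherwise. This is a principal ideal domain.

For the rest of this section, $F$ is of kind (i), (ii) or (iii). In the first two cases put $\tilde F=F$. In the third, obtain $\tilde F$ by replacing the factors $SO_{2m+1}$ and $O_{2m}$, for $m\ge1$, by $Spin_{2m+1}$ and $Pin_{2m}$.

Thus $\tilde F$ is a product of *factors*, each with at most two components. The kernel $\Theta$ of $\tilde F\to F$ is central and lies in $\tilde F^\circ$. Put $\pi=F/F^\circ$. Then $\Gamma=\pi\times\Theta$ is an elementary abelian $2$-group.

**Lemma 3.3.** *Let $F^\circ\subset H\subset F$, and let $\hat H$ be a central extension of $H$ by $\mathbb C^\times$. The map $\tilde F^\circ\to H$ lifts to a homomorphism $\tilde F^\circ\to\hat H$ compatible with conjugation by $H$.*

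*Proof.* On a simply connected semisimple group there is a unique lift, and by uniqueness it is compatible with conjugation. This settles (i), and the semisimple part of $\tilde F^\circ$ in (iii).

In (iii), let $D$ be the product of the factors $SO_2$ of $F^\circ$. Its inverse image in $\hat H$ is a torus, so lifts of $D$ exist. The obstruction to an invariant lift lies in $H^1(H/F^\circ,X^*(D))$.

The lattice $X^*(D)$ is a sum of rank one lattices on which $H$ acts by signs, so this cohomology group is killed by $2$. The obstruction therefore vanishes on the cover of $D$ in $\tilde F^\circ$, which is the squaring map. The resulting lift commutes with the lift of the semisimple part, since the latter group has no nontrivial characters.

In (ii), only $H=F$ needs an argument. Let $\hat D$ be the inverse image of $F^\circ$, a torus of rank two. If there were no invariant lift, then $X^*(\hat D)$ would be a nonsplit extension of the trivial $\mathbb Z/2$-lattice by the sign lattice, hence the regular lattice. Then $H^2(\mathbb Z/2,\hat D)=0$, so $\hat H$, and with it $F$, would split over its identity component. This is false, because every element of $F\setminus F^\circ$ has order $4$. ∎

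### 3.3. Class functions on a component

An irreducible representation $E$ of $\t{F}^\circ:=\tilde F^\circ$ extends to its stabilizer $\tilde F_E$, factor by factor. Fix such an extension $\tilde E$.

For a component $C$ of $\tilde F$, the characters of those $\tilde E$ with $C\subset\tilde F_E$ restrict to a basis of $\mathbb C[C]^{\tilde F^\circ}$. Let $R_C$ be their $\mathcal O$-span. The group $\Gamma$ acts on $R_C$, with $\pi$ acting by conjugation and $\Theta$ by translation. This action commutes with the involution $\iota(r)(s)=r(s^{-1})$.

Let $R$ be a commutative $\mathcal O$-algebra with commuting actions of $\Gamma$ and $\iota$. We call $R$ *cubical* if $B=R^\Gamma$ is finitely generated and there are $\Gamma$-eigenvectors $x_1,\dots,x_n\in R$ with the following two properties.

(R1) Their characters are linearly independent over $\mathbb F_2$, we have $\iota(x_j)=\pm x_j$, and the products $x_a=\prod_{j\in a}x_j$, for $a\subset\{1,\dots,n\}$, form a $B$-basis of $R$.

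(R2) Put $f_j=x_j\iota(x_j)\in B$ and $B_c=B/(f_j\mid j\in c)$. Each $B_c$ is $\mathcal O$-free, and $f_j$ is a non-zero-divisor in $B_c$ for $j\notin c$.

**Lemma 3.4.** *Each $R_C$ is a cubical algebra.*

*Proof.* Tensor products of cubical algebras are cubical for the product of the groups. So we may assume that $\tilde F$ is a single factor.

Suppose first that $C\ne\tilde F^\circ$. Then $R_C$ is a quotient of the representation ring of $\tilde F$ over $\mathcal O$, hence is finitely generated. The group $\pi$ acts trivially, since each element of $C$ centralizes itself. The group $\Theta$ also acts trivially, because a representation of $Spin_{2m}$ that is stable under $Pin_{2m}$ factors through $SO_{2m}$. So we may take $n=0$.

Suppose next that $C=\tilde F^\circ$ is semisimple. Then $R_C$ is the polynomial ring in the fundamental characters. Choose the $x_j$ as follows.

- If $\Gamma$ acts trivially, take $n=0$.
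- In (i), if $F$ exchanges $\chi$ and $\chi'$, take $x_1=\chi-\chi'$.
- For $Spin_{2m+1}$ covering $SO_{2m+1}$, take for $x_1$ the spin character.
- For $Pin_{2m}$ with $m\ge2$, take $x_1=\chi_++\chi_-$ and $x_2=\chi_+-\chi_-$, where $\chi_\pm$ are the half-spin characters.

In each case $B$ is a polynomial ring having the $f_j$ among its variables.

In the remaining cases $R_C=\mathcal O[z^{\pm1}]$. In (ii), take $x_1=z-z^{-1}$. For $Pin_2$, take $x_1=z+z^{-1}$ and $x_2=z-z^{-1}$. Then $B=\mathcal O[u]$ with $u=z^2+z^{-2}$, and $f_1=2+u$ and $f_2=2-u$ are comaximal. ∎

**Proposition 3.5.** *For every centrally extended $F$-set $Y$, there is an isomorphism*
$$K_F(Y\times Y)\otimes\mathcal O\cong\prod_{C\in\pi}(R_C\otimes\operatorname{End}V_C)^\Gamma.$$
*Here $V_C$ is a free $\mathcal O$-module of finite rank with a $\Gamma$-action and an invariant unimodular symmetric form. Under this isomorphism $\Psi$ becomes $\iota\otimes\mathrm{tr}$.*

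*Proof.* *Step 1.* Choose a lift $\sigma_y$ as in Lemma 3.3 for one point $y$ in each orbit, and transport it along the orbit. Pull the extended groupoid back to $\tilde F$ and divide by these lifts of $\tilde F^\circ$.

We obtain a central extension $\bar L$ of the finite groupoid of $\pi$ acting on $Y$, together with identifications $L_{g,y}\cong\bar L_{C,y}$ for $g\in C$. Replacing $g$ by $gz$, with $z\in\Theta$, changes the identification by the sign $\sigma_y(z)$. This sign depends only on the orbit of $y$.

The Schur multipliers of the subgroups of $\pi$ have exponent at most $2$. So the lines $\bar L_{C,y}$ have basis vectors whose structure constants are $\pm1$. Let $V_C$ be the resulting $\mathcal O$-lattice in $\bigoplus_{y\in Y^C}\bar L_{C,y}^{-1}$.

The group $\pi$ acts on $V_C$ by conjugation, and $\Theta$ acts by the signs $\sigma_y$. Since $C=C^{-1}$, multiplication gives an invariant unimodular symmetric form on $V_C$. The pullback of $\mathcal V$ to $C$ is trivial, with fibre $V_C\otimes\mathbb C$. Thus (3.1) gives the assertion after extension of scalars to $\mathbb C$.

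*Step 2.* It remains to compare the two $\mathcal O$-lattices, and we do so on one orbit in $Y\times Y$. Let $H\subset\tilde F$ be the stabilizer of $(y,y')$, and let $\alpha$ be the corresponding $\{\pm1\}$-valued cocycle on $H/\tilde F^\circ$. Put $H_E=H\cap\tilde F_E$.

By Clifford theory, the simple objects on this orbit are the representations $\operatorname{Ind}_{H_E}^H(\tilde E\otimes\rho)$. Here $E$ runs over representatives of the $H$-orbits of irreducible $\tilde F^\circ$-modules on which $\Theta$ acts by $\sigma_y\sigma_{y'}$, and $\rho$ runs over the irreducible $\alpha$-representations of $H_E/\tilde F^\circ$.

The characters of the $\rho$ take values in $\mathcal O$, and $2$ is invertible in $\mathcal O$. By orthogonality they span all $\mathcal O$-valued twisted class functions on $H_E/\tilde F^\circ$. Hence the induced characters span exactly the invariant functions whose restriction to each component $C$ has coefficients in $R_C$. ∎

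## 4. Affine cellularity

### 4.1. Cubical algebras

**Proposition 4.1.** *Let $R$ be cubical. Let $V$ be a free $\mathcal O$-module of finite rank with a $\Gamma$-action and an invariant unimodular symmetric form. Then $(R\otimes\operatorname{End}V)^\Gamma$ is affine cellular with respect to $\Psi=\iota\otimes\mathrm{tr}$.*

*Proof.* *Step 1: the multiplication.* The $\Gamma$-eigenspaces of $V$ are free and mutually orthogonal. By (R1), the algebra is a product indexed by the cosets of the group generated by the characters of the $x_j$.

Fix one coset and a base point in it. This labels its eigenspaces as $V_a$, with $a\subset\{1,\dots,n\}$; some of them may be zero. Put
$$e_{ab}=x_{a\setminus b}\,\iota(x_{b\setminus a}),\qquad f_a=\prod_{j\in a}f_j.$$
Using the form to identify $V_b^*$ with $V_b$, we write the corresponding factor as
$$A=\bigoplus_{a,b}V_a\otimes Be_{ab}\otimes V_b.$$
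Then $\Psi(v\otimes r\otimes v')=v'\otimes\iota(r)\otimes v$. Moreover $\iota(e_{ab})=e_{ba}$ and $\iota(f_j)=f_j$. Checking one index $j$ at a time gives
$$e_{ac}e_{cb}=f_{(a\cap b)\setminus c}\,f_{c\setminus(a\cup b)}\,e_{ab}.\tag{4.1}$$

*Step 2: the ideals.* List the subsets as $c_1,c_2,\dots$, so that each set comes after all its proper subsets. Define
$$I_r=\bigoplus_{a,b}V_a\otimes\Big(\sum_{l\le r}Be_{ac_l}e_{c_lb}\Big)\otimes V_b.$$
This is a $\Psi$-stable two-sided ideal, since $e_{a'a}e_{ac}\in Be_{a'c}$.

By (4.1), the product $e_{ac}e_{cb}$ is a multiple of $e_{ac'}e_{c'b}$, where $c'=c\cap a\cap b$. So the sum in parentheses equals $\mathfrak a_r(a\cap b)\,e_{ab}$, where
$$\mathfrak a_r(m)=\sum_{l\le r,\ c_l\subset m}Bf_{m\setminus c_l}.$$
In particular, the last ideal is $A$.

*Step 3: the layers.* Put $c=c_r$. If $c\not\subset m$, then $\mathfrak a_r(m)=\mathfrak a_{r-1}(m)$. If $c\subset m$, the quotient $\mathfrak a_r(m)/\mathfrak a_{r-1}(m)$ is generated by $f_{m\setminus c}$. We claim that its annihilator is $(f_j\mid j\in c)$.

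For $j\in c$, the set $c\setminus\{j\}$ precedes $c$, so $f_jf_{m\setminus c}\in\mathfrak a_{r-1}(m)$. Conversely, every set preceding $c$ omits some $j\in c$. Therefore $\mathfrak a_{r-1}(m)\subset(f_j\mid j\in c)$. Since $f_{m\setminus c}$ is a non-zero-divisor in $B_c$ by (R2), the claim follows.

Put $U=\bigoplus_{a\supset c}V_a$. We have shown that
$$U\otimes B_c\otimes U\longrightarrow I_r/I_{r-1},\qquad v\otimes\beta\otimes v'\mapsto v\otimes\beta e_{ac}e_{cb}\otimes v'\quad(v\in V_a,\ v'\in V_b)$$
is an isomorphism. This proves (C1) and (C2).

For (C3), consider the $(A,B)$-bimodule
$$\Delta=\bigoplus_aV_a\otimes\Big(Be_{ac}\Big/\sum_{l<r}Be_{ac_l}e_{c_lc}\Big).$$
The quotient in parentheses is $B/\mathfrak a_{r-1}(a\cap c)$. It equals $B_c$ if $a\supset c$, and it is zero otherwise. So $\Delta=U\otimes B_c$, and its $A$-action induces the left action on the layer.

Finally, each layer is $\mathcal O$-free, so $I_r\to I_r/I_{r-1}$ has an $\mathcal O$-linear section. Averaging the section over $\{1,\Psi\}$ gives the required $\Psi$-stable complement. ∎

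### 4.2. Cellularity

**Theorem 4.2.** *Let $G$ be $SL_n$, $Sp_{2n}$, $SO_{2n+1}$, $Spin_7$, $G_2$ or $F_4$. Then every affine $q$-Schur algebra of $G$, and in particular $\mathcal H$, is affine cellular over $\mathcal O[q,q^{-1}]$ with respect to $\Psi$.*

*Proof.* By Proposition 2.1, it suffices to treat the algebras $\mathbf J^\Lambda_{\mathbf c}\otimes\mathcal O$.

For $SL_n$, Xi [Xi02] shows that $\mathbf J_{\mathbf c}$ is, as a based ring, a matrix ring over the representation ring of $F$. The same then holds for $\mathbf J^\Lambda_{\mathbf c}$, which forms a single layer. This is the argument of [KX12, Cu16], and it works over $\mathbb Z$.

For the other groups, we have $\mathbf J^\Lambda_{\mathbf c}=K_F(Y\times Y)$ with $F$ as in Lemma 3.2. Kinds (i)–(iii) are covered by Lemma 3.4 and Propositions 3.5 and 4.1.

It remains to consider $F=\mathfrak S_3$ or $\mathfrak S_4$. The Schur multipliers of the subgroups of $F$ have exponent at most $2$, so $\mathcal V$ has an $\mathcal O$-form with structure constants $\pm1$. The twisted characters take values in $\mathcal O$, and $6$ is invertible. Hence (3.1) holds over $\mathcal O$:
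$$K_F(Y\times Y)\otimes\mathcal O\cong\prod_s\operatorname{End}_{C_F(s)}(\mathcal V_s),$$
where $s$ runs over representatives of the conjugacy classes. There are two cases.

If $s^2=1$, the pairing is an invariant symmetric form on $\mathcal V_s$. Every irreducible representation of $C_F(s)$ is rational and carries a symmetric invariant form. So the multiplicity spaces of $\mathcal V_s$ inherit unimodular symmetric forms.

If $s^2\ne1$, then $C_F(s)=\langle s\rangle$. Choose an involution $g$ inverting $s$. The form $\langle v,w\rangle=(v,gw)$ on $\mathcal V_s$ is symmetric and unimodular. The action of $s$ is self-adjoint for it, so its eigenspaces are orthogonal. Moreover $\Psi$ is the adjoint map for this form.

In both cases we obtain a product of algebras $\operatorname{End}(M)\cong M\otimes M$, with $M$ free and $\Psi$ exchanging the two factors. Each of them is a layer with $B=\mathcal O$. ∎

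### 4.3. Application: standard modules

Let $G$ be as in Theorem 4.2, and specialize $\mathcal O[q,q^{-1}]$ to any field. The value of $q$ may be a root of unity. Each layer has a standard module $\Delta$ and a $B$-valued bilinear form, recalled in §5.1.

By the general theory of [KX12], the simple $\mathcal S$-modules correspond bijectively to the pairs consisting of a layer and a maximal ideal $\mathfrak p\subset B$ at which this form is nonzero. The simple module of such a pair is the head of $\Delta/\mathfrak p\Delta$.

## 5. Obstructions

In this section $k$ is an algebraically closed field and $q_0\in k^\times$. We write $H$ for the specialization of $\mathcal H$ at $q=q_0$, and we put $\xi=q_0^2$. Let $T$ be the torus over $k$ with character lattice $X$.

By Bernstein's presentation [Lu89b], $H$ contains $k[T]$ and is free of rank $|W|$ over it. The subalgebra $Z=k[T]^W$ is central.

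### 5.1. Cell modules

Call a finite chain of two-sided ideals $0=I_0\subset\dots\subset I_m=A$ *weakly cellular* if there are bimodule isomorphisms
$$I_j/I_{j-1}\cong\Delta_j\otimes_{B_j}\nabla_j.$$
Here $B_j$ is commutative, $\Delta_j$ is an $(A,B_j)$-bimodule, and $\nabla_j$ is a $(B_j,A)$-bimodule. Both are required to be finitely generated, projective and faithful over $B_j$.

An affine cellular algebra has such a chain, whatever its involution. The property passes to $eAe$ for an idempotent $e$: use $e\Delta_j$ and $\nabla_je$, and discard the direct factor of $B_j$ on which one of them has rank zero.

Suppose that $A$ is finite over a Noetherian central subring $Z$. For $z\in Z$ we have $z\otimes1=1\otimes z$ on $\Delta_j\otimes\nabla_j$. This forces $z$ to act on both factors by the same element of $B_j$. So $B_j$ is a $Z$-algebra, and it is finite over $Z$ because it acts faithfully on the layer. In particular, the chain survives completion of $Z$ at a maximal ideal.

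Associativity gives $((x\otimes y)x')\otimes y'=x\otimes(y(x'\otimes y'))$. Hence the layer acts on $\Delta_j$ by
$$(x\otimes y)x'=x\,\psi_j(y,x')$$
for a bilinear form $\psi_j:\nabla_j\times\Delta_j\to B_j$.

For a prime $\mathfrak p\subset B_j$, put $\Delta_j(\mathfrak p)=\Delta_j\otimes_{B_j}\kappa(\mathfrak p)$. The next lemma is the classification argument of [GL96, KX12], applied at an arbitrary prime.

**Lemma 5.1.** *Let $\mathfrak q\subset Z$ be a prime with residue field $\kappa$, and let $L$ be a simple $A\otimes_Z\kappa$-module. There are an index $j$ and a prime $\mathfrak p\subset B_j$ above $\mathfrak q$ such that:*

(1) *$L$ is a quotient of $\Delta(L):=\Delta_j(\mathfrak p)$, and $\operatorname{End}(L)=\kappa(\mathfrak p)$;*

(2) *$I_j$ kills the kernel of $\Delta(L)\to L$, but does not kill $L$.*

*The classes of the $\Delta(L)$ generate the Grothendieck group of finite-dimensional $A\otimes_Z\kappa$-modules.*

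*Proof.* Let $j$ be minimal with $I_jL\ne0$. Then $L$ is a quotient of $\Delta_j\otimes_{B_j}N$, where $N=\nabla_j\otimes_AL$ is finite-dimensional over $\kappa$. Filtering $N$, we find that $L$ is a quotient of some $\Delta_j(\mathfrak p)$. The form $\psi_j$ is nonzero at $\mathfrak p$, since $I_jL\ne0$.

The radical of $\psi_j$ in $\Delta_j(\mathfrak p)$ is the submodule of vectors killed by $I_j$. Every other vector generates $\Delta_j(\mathfrak p)$, so the radical is the kernel of the map to $L$. The operators $x'\mapsto x\psi_j(y,x')$ span $\operatorname{End}_{\kappa(\mathfrak p)}(L)$. This proves (1) and (2).

The last assertion follows from (2) by descending induction on $j$. ∎

### 5.2. Groups that are not simply connected

**Proposition 5.2.** *If $H$ has a weakly cellular chain, then $G$ is simply connected or isomorphic to $SO_{2n+1}$.*

*Proof.* Take $\mathfrak q=0$. By [Lu89b], the algebra $H\otimes_Z\kappa$ is isomorphic to $k(T)\rtimes W$, a matrix algebra over $\kappa$. Its unique simple module $L$ has dimension one over $k(T)$.

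Lemma 5.1 gives $\Delta(L)=L$ and $\kappa(\mathfrak p)=\kappa$. Since $Z$ is normal, $B_j/\mathfrak p=Z$. Thus $P=\Delta_j/\mathfrak p\Delta_j$ is an $H$-module that is projective over $Z$ and has rank one over $k[T]$.

The module $P$ is reflexive over $Z$, hence over the finite normal extension $k[T]$. As $k[T]$ is factorial, $P\cong k[T]$. So $k[T]$ is flat over $Z$, and therefore $Z$ is regular.

The rest of the argument is classical; compare [St75]. The $W$-invariants in the group algebra of the weight lattice form a polynomial ring on the orbit sums of the fundamental weights $\omega_i$. Hence $Z$ is isomorphic to the algebra of the monoid of dominant weights in $X$.

Regularity forces this monoid to be free, so $X=\bigoplus_i\mathbb Zm_i\omega_i$ for some positive integers $m_i$. Since $\Phi\subset X$, the integer $m_i$ divides $\langle\alpha,\alpha_i^\vee\rangle$ for every root $\alpha$. Thus $m_i=1$, except possibly for the short simple root in type $B_n$, where $m_i=2$ gives $SO_{2n+1}$. Here we count $A_1$ as $B_1$. ∎

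### 5.3. Regular central characters

The following lemma is due to Rodier [Ro81]; see also [Ra03]. We recall the proof, since we need it over an arbitrary field.

**Lemma 5.3.** *Let $K\supset k$ be a field. Suppose that $y\in T(K)$ has trivial stabilizer in $W$, and that $\alpha(y)\ne1$ for all roots $\alpha$. Put $P(y)=\{\gamma\in\Phi\mid\gamma(y)=\xi\}$.*

*The simple $H\otimes K$-modules with the central character of $y$ are absolutely simple. They are indexed by the sign patterns $\varepsilon=(\operatorname{sign}w\gamma)_{\gamma\in P(y)}$ that occur for $w\in W$. The weights of $L_\varepsilon$ are the $wy$ for which $w$ has pattern $\varepsilon$, each with multiplicity one.*

*Proof.* Complete $H\otimes K$ at this central character. The completion of $K[T]$ is a product of local rings, with idempotents $1_{wy}$. Since no root takes the value $1$, the intertwining elements $\tau_w$ of [Lu89b] are defined, and they form a basis over the completed $K[T]$.

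Thus each space $1_{w'y}\hat H1_{wy}$ is free of rank one, generated by $\tau_{w'w^{-1}}$. In particular, the $1_{wy}$ are primitive idempotents with residue field $K$.

For a simple root $\alpha$, regarded as a function on $T$, the element $\tau_{s_\alpha}^2$ is a unit multiple of $(\alpha-\xi)(\alpha-\xi^{-1})$. Follow a minimal gallery from $w$ to $w'$ and back. The resulting element is a unit exactly when no $\gamma\in P(y)$ changes sign along the gallery. So $1_{wy}$ and $1_{w'y}$ are conjugate exactly when $w$ and $w'$ have the same pattern. The lemma follows. ∎

### 5.4. The subsystem $D_4$

**Proposition 5.4.** *Assume that $\operatorname{char}k\ne2$ and that $q_0$ is not a root of unity. Let $G$ be simply connected of type $B_n$ $(n\ge4)$, $D_n$ $(n\ge4)$, $E_6$, $E_7$ or $E_8$. Then $H$ has no weakly cellular chain.*

*Proof.* *Step 1: a surface in $T$.* Choose $t_0\in T$ of finite order such that
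$$\Sigma=\{\alpha\in\Phi\mid\alpha(t_0)=1\}$$
has type $D_4$. In types $D$ and $E$, take a general torsion point in the connected centre of a Levi subgroup of type $D_4$. In type $B_n$, take a lift of the point $(-1,-1,-1,-1,a_5,\dots,a_n)$ of the torus of $SO_{2n+1}$, where the $a_i$ are general roots of unity. Since $G$ is simply connected, stabilizers of points of $T$ are generated by the reflections in the roots that are trivial there [St68]. In particular, the stabilizer of $t_0$ is $W(\Sigma)$.

Let $\gamma_1,\gamma_2$ be adjacent simple roots of $\Sigma\cap\Phi^+$, and put
$$\beta=\gamma_1+\gamma_2,\qquad t_\pm=t_0\,\beta^\vee(\xi^{\pm1}).$$
Since $t_0$ has finite order and $\xi$ does not, we have
$$wt_+=t_\pm\iff w\in W(\Sigma)\text{ and }w\beta=\pm\beta.\tag{5.1}$$

No root of $D_4$ is orthogonal to an $A_2$, and $|W(D_4)|=24\cdot8$. So $W(\Sigma)$ acts simply transitively on the ordered pairs of roots of $\Sigma$ whose sum is a root. Each root is the sum of exactly $8$ such pairs.

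Let $D\subset T$ be the two-dimensional subtorus whose cocharacters lie in the span of $\Sigma^\vee$ and are orthogonal to $\gamma_1$ and $\gamma_2$. Let $\tilde R\cong k[[a,b]]$ be the completed local ring of $t_+D$ at $t_+$. Let $K$ be its fraction field, and let $y\in T(K)$ be the tautological point.

A root that takes a value in $\xi^{\mathbb Z}$ at $y$ is trivial on $D$ and at $t_0$. It therefore lies in $\{\pm\gamma_1,\pm\gamma_2,\pm\beta\}$. So Lemma 5.3 applies, with $P(y)=\{\gamma_1,\gamma_2\}$. It gives four simple modules $L_{++}$, $L_{+-}$, $L_{-+}$ and $L_{--}$ over $K$.

Now complete $Z$ at the image of $t_+$. Let $\mathfrak q$ be the kernel of $\hat Z\to\tilde R$, and let $\kappa$ be its residue field.

An element of $W$ that fixes $t_+$ and preserves $D$ must fix $\beta$ and preserve $\{\gamma_1,\gamma_2\}$. There are exactly two such elements, namely $1$ and $n=w_0s_\beta$, where $w_0$ is the longest element of $W(\Sigma)$. The element $n$ exchanges $\gamma_1$ and $\gamma_2$, and it inverts $D$.

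Hence $K/\kappa$ is Galois with group $\{1,n\}$. In suitable coordinates, the integral closure of $\hat Z/\mathfrak q$ in $\kappa$ is
$$R=\tilde R^{\,n}=k[[a^2,ab,b^2]].$$

*Step 2: an invariant.* For a finite-dimensional $H\otimes_Z\kappa$-module $M$, let $M_{t_\pm}$ be the summand cut out by the idempotent of $k[T]\otimes_Z\hat Z$ belonging to $t_\pm$. Put
$$f(M)=\dim_\kappa M_{t_+}-\dim_\kappa M_{t_-}.$$
This function is additive on exact sequences. We define it in the same way over $K$.

By (5.1) and Lemma 5.3, the dimension of $(L_\varepsilon)_{t_\pm}$ is the number of ordered pairs of roots of $\Sigma$ with sum $\pm\beta$ and signs $\varepsilon$. Since $\beta$ has height two in $\Sigma$, these numbers are as follows.

| | $L_{++}$ | $L_{+-}$ | $L_{-+}$ | $L_{--}$ |
|---|---|---|---|---|
| $t_+$ | 2 | 3 | 3 | 0 |
| $t_-$ | 0 | 3 | 3 | 2 |

In particular $f(L_{++})=2$, and $f$ is even on every module over $K$ with this central character.

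*Step 3: free families.* Let $P$ be an $H\otimes_ZR$-module that is free of finite rank over $R$. We claim that the ranks of $P_{t_+}$ and $P_{t_-}$ are divisible by $4$.

Let $t'$ be one of the two points. Then $P_{t'}$ is $R$-free, and it is a module over the completed local ring $\hat{\mathcal O}_{T,t'}$. The composition factors of $P_{t'}\otimes_R\kappa$ as a $k[T]\otimes_Z\kappa$-module are copies of $K$. On each of them $k[T]$ acts through a point $wy$ with $wt_+=t'$.

Evaluation at $wy$ maps $\hat{\mathcal O}_{T,t'}$ onto $\tilde R$. Intersecting a composition series with $P_{t'}$ therefore gives a filtration whose quotients are torsion-free $\tilde R$-modules of rank one. Let $m$ be their number.

Since $\tilde R$ is regular of dimension two, each quotient is isomorphic to an ideal of finite colength in $\tilde R$. As an $R$-module,
$$\tilde R=R\oplus(Ra+Rb),$$
and the second summand represents the nontrivial element of the divisor class group $\operatorname{Cl}(R)=\mathbb Z/2$.

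The determinant class in $\operatorname{Cl}(R)$ is additive. It vanishes on free modules and on modules of finite length. So $m$ is even, and the rank $2m$ of $P_{t'}$ is divisible by $4$.

*Step 4: the contradiction.* Suppose that $H$ has a weakly cellular chain. We apply Lemma 5.1 to $H\otimes_Z\hat Z$ and $\mathfrak q$.

Let $L$ be a simple module over $\kappa$. Then $L\otimes_\kappa K$ is a direct sum of Galois conjugate modules $L_\varepsilon$. Its endomorphism algebra is $\kappa(\mathfrak p)\otimes_\kappa K$, which is commutative. So the summands are pairwise non-isomorphic, and $\kappa(\mathfrak p)$ is either $\kappa$ or $K$.

If $\kappa(\mathfrak p)=\kappa$, then $B_j/\mathfrak p$ is integral over $\hat Z$ and so lies in $R$. Thus $\Delta(L)$ is the generic fibre of the free $R$-module $\Delta_j\otimes_{B_j}R$. Step 3 gives $f(\Delta(L))\equiv0\pmod4$.

If $\kappa(\mathfrak p)=K$, then $\Delta(L)$ is a module over $K$. Its invariant over $K$ is even by Step 2, and its invariant over $\kappa$ is twice as large. Again $f(\Delta(L))\equiv0\pmod4$.

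The $\Delta(L)$ generate the Grothendieck group, so $f$ is divisible by $4$ on all modules over $\kappa$.

On the other hand, choose $L$ so that $L\otimes_\kappa K$ contains $L_{++}$. Since $n$ exchanges $\gamma_1$ and $\gamma_2$, the module $L_{++}$ is its own Galois conjugate. Therefore $L\otimes_\kappa K=L_{++}$, and $f(L)=2$. This is a contradiction. ∎

### 5.5. The classification

**Theorem 5.5.** *Suppose that $G$ is not isomorphic to $SL_n$, $Sp_{2n}$, $SO_{2n+1}$, $Spin_7$, $G_2$ or $F_4$. Let $k$ be an algebraically closed field of characteristic different from $2$, and let $q_0\in k^\times$ have infinite order.*

*Then the specialization of $\mathcal H$ at $q_0$ is not affine cellular with respect to any involution. The same holds for every affine $q$-Schur algebra in which some $S_\gamma$ is empty.*

*Proof.* In either case, an affine cellular structure would give a weakly cellular chain in $H$, by §2.2 and §5.1. Proposition 5.2 shows that $G$ must then be simply connected. The simply connected groups outside our list are exactly those in Proposition 5.4. ∎

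*Proof of Theorem 1.1.* Since $\operatorname{char}k\ne2,3$, there is a ring homomorphism $\mathcal O\to k$. So (c) implies (b), by Theorem 4.2 and base change. Statement (a) is a special case of (b).

Finally, assume (a), and extend scalars to an algebraic closure of $k(q)$. The element $q$ has infinite order there, so Theorem 5.5 gives (c). ∎

## References

[Al05] A. V. Alekseevskii, *Component groups of the centralizers of unipotent elements in semisimple algebraic groups*, in: Lie groups and invariant theory, Amer. Math. Soc. Transl. Ser. 2, **213** (2005).

[BDD23] R. Bezrukavnikov, S. Dawydiak and G. Dobrovolska, *On the structure of the affine asymptotic Hecke algebras*, Transform. Groups **28** (2023).

[BO04] R. Bezrukavnikov and V. Ostrik, *On tensor categories attached to cells in affine Weyl groups II*, Adv. Stud. Pure Math. **40** (2004), 101–119.

[Cu16] W. Cui, *Affine cellularity of affine $q$-Schur algebras*, Proc. Amer. Math. Soc. **144** (2016).

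[CLW20] W. Cui, L. Luo and W. Wang, *Cells in affine $q$-Schur algebras*, preprint (2020).

[CLX23] W. Cui, L. Luo and Z. Xu, *Asymptotic Schur algebras and cellularity of $q$-Schur algebras*, preprint (2023).

[Ge07] M. Geck, *Hecke algebras of finite type are cellular*, Invent. Math. **169** (2007), 501–517.

[GL96] J. Graham and G. Lehrer, *Cellular algebras*, Invent. Math. **123** (1996), 1–34.

[Gu14] J. Guilhot, *Cellularity of the lowest two-sided ideal of an affine Hecke algebra*, Adv. Math. **255** (2014).

[GM12] J. Guilhot and V. Miemietz, *Affine cellularity of affine Hecke algebras of rank two*, Math. Z. **271** (2012).

[Ho80] R. Howlett, *Normalizers of parabolic subgroups of reflection groups*, J. London Math. Soc. **21** (1980), 62–80.

[KX12] S. Koenig and C. Xi, *Affine cellular algebras*, Adv. Math. **229** (2012), 139–182.

[LS12] M. Liebeck and G. Seitz, *Unipotent and nilpotent classes in simple algebraic groups and Lie algebras*, Math. Surveys Monogr. **180**, AMS, 2012.

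[LW22] L. Luo and W. Wang, *The $q$-Schur algebras and $q$-Schur dualities of finite type*, J. Inst. Math. Jussieu **21** (2022).

[Lu87a] G. Lusztig, *Cells in affine Weyl groups II*, J. Algebra **109** (1987), 536–548.

[Lu87b] G. Lusztig, *Leading coefficients of character values of Hecke algebras*, Proc. Sympos. Pure Math. **47** (1987).

[Lu89a] G. Lusztig, *Cells in affine Weyl groups IV*, J. Fac. Sci. Univ. Tokyo **36** (1989), 297–328.

[Lu89b] G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. **2** (1989), 599–635.

[Pa26] J. Parkinson, *Lusztig's asymptotic algebra and a cell factorisation for the second lowest two-sided cell in type $\tilde B_n$*, arXiv:2610.25771.

[Ra03] A. Ram, *Affine Hecke algebras and generalized standard Young tableaux*, J. Algebra **260** (2003), 367–415.

[Ro81] F. Rodier, *Décomposition de la série principale des groupes réductifs $p$-adiques*, Lecture Notes in Math. **880** (1981), 408–424.

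[St68] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. **80** (1968).

[St75] R. Steinberg, *On a theorem of Pittie*, Topology **14** (1975), 173–177.

[Xi02] N. Xi, *The based ring of two-sided cells of affine Weyl groups of type $\tilde A_{n-1}$*, Mem. Amer. Math. Soc. **157** (2002), no. 749.
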